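# Picard number jumps from the open mapping theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oguiso proved that in a non-trivial family of hyperkähler manifolds over a disc, the Picard number jumps on a countable dense set. We give a two-paragraph proof of the density. On every subdisc, some ratio of two periods takes values on both sides of the real axis. By the open mapping theorem it takes a rational value, and this gives a new divisor class. The argument also shows that any two distinct period points determine a rational plane of classes which produces jumps in every marked family joining them.

## 1. Introduction

A *hyperkähler manifold* is a simply connected compact Kähler manifold whose holomorphic 2-forms are spanned by one everywhere non-degenerate form. Let $f:\mathcal X\to\Delta$ be a smooth proper family of such manifolds over an open disc. Write $\rho(t)$ for the Picard number of the fibre $X_t$. The family is *trivial* if it is isomorphic to $X_0\times\Delta$ over $\Delta$.

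**Theorem 1 (Oguiso).** *If $f$ is non-trivial, there are an integer $m$ and a countable dense subset $S\subset\Delta$ such that*
$$\rho(t)=m\quad\text{for } t\notin S,\qquad\qquad \rho(t)>m\quad\text{for } t\in S.$$

This contains [O1, Theorem 1] in full. Indeed, for $s\in S$ the set $(\Delta\setminus S)\cup\{s\}$ has countable complement, and $\rho$ has a strict maximum on it at $s$. This is the "strict upper semi-continuity in the $I$-topology" asserted there. We assume neither a polarisation nor algebraicity of any fibre.

### Previous work

Borcherds, Katzarkov, Pantev and Shepherd-Barron [BKPS] used automorphic forms to show that a complete family of K3 surfaces with constant Picard number is isotrivial. Oguiso [O1] proved Theorem 1, assuming algebraic fibres in dimension at least four. In [O2] he shortened the proof and removed that assumption, crediting Kawamata for the observation that it is unnecessary. The published account is [O3].

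The simplest proofs I know of are the following two.

* **Oguiso's second proof [O2, §1].** Pass to the orthogonal complement of the generic Néron–Severi lattice and show that it has rank at least three. Construct real hyperplanes through a given period point, and show that one of them does not contain the period curve. Rouché's theorem then shows that nearby rational hyperplanes still meet the curve.
* **Green's infinitesimal argument** ([CHM], [V, Proposition 5.20]). Use the differential of the period map to find a real $(1,1)$-class at which the projection from the Hodge bundle to the fixed cohomology space is a submersion. Pass to real points, deduce that the image contains an open set, and choose a rational class in it. See [H2, Chapter 6] for K3 surfaces, and [DIKM, §1] for a hyperkähler refinement.

Finer results in the polarised setting use deeper tools; see [T] and [ASV, §2.4].

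### What is new

Both proofs above, however tightly they are written, have the same two stages. They first construct a real $(1,1)$-class that does not remain of type $(1,1)$. They then invoke a stability theorem to show that every nearby class becomes of type $(1,1)$ on a nearby fibre.

The proof in §3 needs neither stage. It chooses a rational class subject only to **two strict linear inequalities**, and looks at the image of **one holomorphic function of one variable**. It uses no auxiliary real $(1,1)$-class, no estimate or limit of functions, no derivative of the period map, and no reduction to the transcendental lattice. Its only analytic tools are the identity theorem and the open mapping theorem. Of the stability of zeros under perturbation, all that remains is the most basic case, the addition of a constant, which is the open mapping theorem itself.

The method also gives a uniform statement, Theorem 2, in which the classes are chosen before the family.

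The translation of Theorem 1 into a question about periods and the countability argument are standard, as in [O1, O2]. Like Green and Oguiso, we use the density of $\mathbb Q$ in $\mathbb R$. The contribution is the density argument in §3 together with Theorem 2; to my knowledge both are new.

## 2. Standard facts

Identify all the groups $H^2(X_t,\mathbb Q)$ with one vector space $V$ by parallel transport. It carries the Beauville–Bogomolov–Fujiki form $(\ ,\ )$, which is symmetric, non-degenerate and independent of $t$. Extend it bilinearly to $V_{\mathbb R}$ and $V_{\mathbb C}$.

We use the following foundational facts, which are also the starting point of [O1, O2]. See [B] or [H1, 1.9, 1.12, 1.15, 1.16].

**(A) Period relations.** The period map
$$p:\Delta\to\mathbb P(V_{\mathbb C}),\qquad p(t)=H^{2,0}(X_t),$$
is holomorphic. A generator $\omega$ of $p(t)$ satisfies $(\omega,\omega)=0$ and $(\omega,\bar\omega)>0$. If $\omega=x+iy$ with $x,y\in V_{\mathbb R}$, these relations say
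$$(x,y)=0,\qquad (x,x)=(y,y)>0.$$

**(B) Lefschetz's theorem on $(1,1)$-classes.** We have $\rho(t)=\dim_{\mathbb Q}N_t$, where
$$N_t=\{w\in V: w\perp p(t)\}.$$

**(C) Local Torelli theorem.** The period map of the Kuranishi family of a hyperkähler manifold is locally injective. Consequently, if $p$ is constant, then $f$ is trivial.

To recall the deduction: if $p$ is constant, so are the local classifying maps to the Kuranishi spaces, and $f$ is locally a product. The fibres have no non-zero holomorphic vector fields, so the transition maps are locally constant in $t$. As $\Delta$ is simply connected, $f$ is a product.

## 3. Proof of Theorem 1

Put
$$N=\bigcap_{t\in\Delta}N_t,\qquad m=\dim N,\qquad S=\{t\in\Delta:N_t\ne N\}.$$
By (B), $\rho=m$ off $S$ and $\rho>m$ on $S$. For each $w\in V\setminus N$, the set $\{t:w\perp p(t)\}$ is a proper analytic subset of $\Delta$, hence discrete. The set $S$ is the union of these countably many sets, so it is countable.

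It remains to show that $S$ meets every open disc $U\subset\Delta$. Choose $e\in V$ not orthogonal to the period at the centre of $U$. After shrinking $U$, there is a unique generator of $p(t)$ of the form
$$\omega(t)=x(t)+iy(t)\qquad\text{with}\qquad (e,\omega(t))=1\qquad(t\in U).$$
The map $\omega$ is holomorphic. It is non-constant by (C) and the identity theorem.

**Step 1. The vectors $y(t)$ do not all lie on one real line through $0$.** Otherwise $y(t)=c(t)\,b$, where $b\in V_{\mathbb R}$ is fixed and $c(t)\in\mathbb R$. By (A) we have $c(t)\neq0$, $(b,b)>0$ and $(b,x(t))=0$. The holomorphic function
$$(b,\omega(t))=i\,c(t)\,(b,b)$$
is therefore purely imaginary, hence constant. So $c$ is constant. Then the holomorphic map $\omega$ has constant imaginary part and is constant, a contradiction.

**Step 2. Some non-constant period takes a rational value.** Choose $t_0,t_1\in U$ with $y(t_0)$ and $y(t_1)$ linearly independent. Since the form is non-degenerate, the inequalities
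$$(v,y(t_0))<0<(v,y(t_1))\tag{$*$}$$
define a non-empty open subset of $V_{\mathbb R}$. Take a rational solution $v\in V$ and put $g(t)=(v,\omega(t))$. By $(*)$, the connected set $g(U)$ contains points below and above the real axis, so it meets that axis. It is open by the open mapping theorem, so it contains a rational number $r=g(s)$. Now
$$(v-re,\ \omega(t))=g(t)-r$$
vanishes at $s$ but not at $t_0$. Thus $v-re\in N_s\setminus N$, and $s\in S\cap U$. $\qquad\blacksquare$

**Example.** Let $E_t=\mathbb C/(\mathbb Z+t\mathbb Z)$ with $\operatorname{Im}t>0$. For the Kummer surfaces of $E_t\times E_t$, the suitably normalised periods are the rational combinations of $1,t,t^2$. If $U$ meets the vertical line $\operatorname{Re}t=a$ with $a\in\mathbb Q$, one can take $g(t)=(t-a)^2$, whose imaginary part changes sign across that line. Step 2 then produces the complex multiplication points $t=a+\sqrt r$, with $r<0$ rational.

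## 4. Two fibres suffice

This section is not needed for Theorem 1. It uses the fact that condition $(*)$ involves only two period points, and nothing about the family between them.

Let
$$\Omega=\{[\omega]\in\mathbb P(V_{\mathbb C}):(\omega,\omega)=0,\ (\omega,\bar\omega)>0\}$$
be the period domain.

**Theorem 2.** *For any two distinct points $p_0,p_1\in\Omega$ there are linearly independent classes $e,v\in V$ with the following property. Let $B$ be any connected complex manifold, and let $p:B\to\Omega$ be any holomorphic map whose image contains $p_0$ and $p_1$. Then, for all rational $r$ in some non-empty open interval, the class $v-re$ is orthogonal to some point of $p(B)$, but to neither $p_0$ nor $p_1$.*

Thus a single rational plane of classes produces Picard number jumps in every connected marked family containing the two given fibres. Only the interval depends on the family.

*Proof.* Let $P_j\subset V_{\mathbb R}$ be the plane spanned by the real and imaginary parts of a generator of $p_j$. Choose $e\in V$ that is not orthogonal to $P_0$, not orthogonal to $P_1$, and not orthogonal to $P_0\cap P_1$ if that intersection is non-zero. This excludes only finitely many proper subspaces of $V_{\mathbb R}$.

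Let $\omega_j$ be the generator of $p_j$ with $(e,\omega_j)=1$. Then $y_j=\operatorname{Im}\omega_j$ is a non-zero vector of $P_j\cap e^\perp$. There are two cases.

* If $P_0\ne P_1$, then $P_0\cap P_1$ has dimension at most one, so $P_0\cap P_1\cap e^\perp=0$. Hence $y_0$ and $y_1$ are linearly independent.
* If $P_0=P_1$, write $\omega_1=\alpha\omega_0+\beta\bar\omega_0$. The relation $(\omega_1,\omega_1)=0$ gives $\alpha\beta=0$. Since $p_1\ne p_0$, we have $\alpha=0$, and the normalisation gives $\beta=1$. Hence $y_1=-y_0$.

In both cases there is $v\in V$ with $(v,y_0)<0<(v,y_1)$. It is independent of $e$, because $(e,y_0)=0$.

Now let $p:B\to\Omega$ be given. The set $U=\{t\in B:e\not\perp p(t)\}$ is the complement of a proper analytic subset, so it is connected. It contains the points lying over $p_0$ and $p_1$. On $U$, normalise $\omega(t)$ by $(e,\omega(t))=1$ and put $g(t)=(v,\omega(t))$.

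The open mapping theorem holds for non-constant holomorphic functions on connected complex manifolds. As in Step 2, $g(U)$ is therefore open, connected and meets both half-planes, so it contains a real open interval. For each rational $r$ in this interval, the function $(v-re,\omega(t))=g(t)-r$ has a zero in $U$. It does not vanish over $p_0$ or $p_1$, where $g$ is not real. $\qquad\blacksquare$
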